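# The partition function of a quantum Airy structure from Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract**

A quantum Airy structure is a Lie algebra of at most quadratic differential operators in normal form. By a theorem of Kontsevich and Soibelman, these operators annihilate a unique partition function. Its coefficients obey the topological recursion, whose output is therefore symmetric. We give a short proof of this theorem, in finite and infinite dimension. Replacing the partial derivatives in Taylor's formula by the operators of the Airy structure defines an invertible linear map $T$, and the partition function is $T^{-1}(1)$. The proof needs no relations between the tensors $(A,B,C,D)$, no analysis of obstructions and no Poincaré lemma.

## 1 Introduction

### 1.1 The existence theorem and its proofs

Kontsevich and Soibelman [KS] recast topological recursion as the solution of a linear system $L_i\cdot Z=0$, with one equation for each variable. Andersen, Borot, Chekhov and Orantin [ABCO] developed this theory and constructed many examples. The general result on which their article rests is [ABCO, Proposition 2.1], completed by [ABCO, Proposition 2.4]. It says that the system has a unique normalised solution, and that the recursion computing it produces symmetric tensors. We restate it as Theorem 2.2. Since the system is overdetermined, the difficulty is existence.

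We know of three kinds of proof.

- In [ABCO], the commutation relations are expanded into relations between $(A,B,C,D)$. Symmetry is then checked by applying the recursion twice and regrouping terms.
- In [KS, Section 2.4], a truncated solution is improved order by order. One conjugates the operators by it, proves that the leading error is a closed $1$-form, and integrates this form by the Poincaré lemma. The shortest version we know is that of Bouchard, Ciosmak, Hadasz, Osuga, Ruba and Sułkowski [BCHORS, Theorem 2.10]. The same method is used in the recent extension to partial Airy ideals [BBD, Theorem 2.12].
- Bouchard, Creutzig and Joshi [BCJ] show that the left ideal generated by the $L_i$ in a completed Weyl algebra has commuting generators of order one, and then apply the Poincaré lemma. See [Bou] for an exposition.

Here we replace the overdetermined system by a square one. The unknowns are the Taylor coefficients $(\partial_{i_1}\cdots\partial_{i_n}Z)(0)$ with $i_1\le\cdots\le i_n$ and $n\geq 1$. For each of them we impose exactly one equation,
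$$(L_{i_1}\cdots L_{i_n}Z)(0)=0 .$$
After rescaling, this system is unitriangular, so it has a unique solution with $Z(0)=1$ for any $(A,B,C,D)$. The commutation relations are used only once, to remove the restriction $i_1\le\cdots\le i_n$ from the equations.

### 1.2 Outline

Section 2 contains the statement and its complete proof. Existence and uniqueness are established in Section 2.2, and the recursion is read off in Section 2.3. Section 2.4 checks a finiteness property needed only in infinite dimension. Section 3, on which the proof does not depend, gives two further uses of the map $T$.

### 1.3 Comments

The proof in [BCHORS] is already short, and the gain over it lies in the ingredients more than in the number of lines. The truncated solutions, the conjugated operators, the closedness computation and the integration all disappear. The solution is written down at once, and is verified with Taylor's formula, a geometric series, and the fact that a word can be sorted by exchanging adjacent letters.

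Several ideas are borrowed. Sorting products of generators is the elementary half of the Poincaré–Birkhoff–Witt theorem; the other half, linear independence, is not used. The map $T$ is modelled on the classical identification of modules dual to an enveloping algebra with formal power series, as in Blattner's treatment of the Guillemin–Sternberg realisation theorem [Bla]. We have not seen it used to construct the partition function of an Airy structure. The rescaling (6) appears in [Rub] and underlies the conventions of [BCJ]. The extraction of coefficients in Section 2.3 is the usual one [KS, ABCO].

## 2 Construction of the partition function

### 2.1 Setting

Let $(x_i)_{i\in I}$ be linear coordinates on a complex vector space $V$, and let $\partial_i=\partial/\partial x_i$. As in [ABCO], the indices $a,b$ are summed over $I$, and other indices are fixed.

**Definition 2.1.** A *quantum Airy structure* is a family of operators
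$$L_i=\hbar\partial_i-\tfrac12A^i_{a,b}x_ax_b-\hbar B^i_{a,b}x_a\partial_b-\tfrac{\hbar^2}{2}C^i_{a,b}\partial_a\partial_b-\hbar D^i,\qquad i\in I, \tag{1}$$
with scalar coefficients, $A^i_{j,k}=A^i_{k,j}$ and $C^i_{j,k}=C^i_{k,j}$, such that
$$[L_i,L_j]=\hbar f_{i,j}^aL_a \tag{2}$$
for some scalars $f_{i,j}^k$.

When $I$ is infinite, [ABCO] assumes implicitly that the sums involved make sense. We make this explicit by allowing either of the two usual conventions. Each comes with a ring $R$ of functions.

- **Type 1.** For fixed $i,j$, only finitely many $B^i_{j,k}$ are non-zero. For fixed $i$, only finitely many $C^i_{j,k}$ are non-zero. Here $R=\mathbb C[[x]]$ consists of arbitrary formal sums of monomials.
- **Type 2.** The tensors $A$ and $D$ have finite support. For fixed $k$, only finitely many $B^i_{j,k}$ are non-zero. For fixed $j,k$, only finitely many $C^i_{j,k}$ are non-zero. Here $R=\mathbb C[x]$, and each tensor $F_{g,n}$ below is required to have finite support.

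Type 1 corresponds to linear maps $B:V^{\otimes2}\to V$ and $C:V\to V^{\otimes 2}$ as in [ABCO, Section 2.1], and it covers every finite-dimensional case. Type 2 is the convention of [KS, Section 2.3], which is the one used for spectral curves.

In both cases (2) is an identity of operators on $R[\hbar]$. In type 1 its right-hand side is a finite sum, because the coefficient of $\partial_k$ in (2) gives $f^k_{i,j}=B^i_{j,k}-B^j_{i,k}$. In type 2 it becomes a finite sum when applied to a polynomial.

**Theorem 2.2** ([KS], [ABCO]). *For every quantum Airy structure there is a unique series*
$$Z=\exp\Bigg(\sum_{g\ge0,\ n\ge1}\frac{\hbar^{g-1}}{n!}\sum_{i_1,\dots,i_n\in I}F_{g,n}(i_1,\dots,i_n)\,x_{i_1}\cdots x_{i_n}\Bigg) \tag{3}$$
*with symmetric $F_{g,n}$ and $F_{0,1}=F_{0,2}=0$, such that $L_i\cdot Z=0$ for all $i\in I$. Its coefficients satisfy*
$$F_{0,3}(i,j,k)=A^i_{j,k},\qquad F_{1,1}(i)=D^i, \tag{4}$$
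*and, for $2g-2+n\ge2$ and $J=(i_2,\dots,i_n)$,*
$$\begin{aligned}
F_{g,n}(i_1,J)={}&\sum_{m=2}^nB^{i_1}_{i_m,a}\,F_{g,n-1}(a,J\setminus\{i_m\})\\
&+\tfrac12C^{i_1}_{a,b}\Bigg(F_{g-1,n+1}(a,b,J)+\sum_{\substack{J'\sqcup J''=J\\ h'+h''=g}}F_{h',1+|J'|}(a,J')\,F_{h'',1+|J''|}(b,J'')\Bigg).
\end{aligned} \tag{5}$$
*In particular, the tensors defined recursively by (4)–(5) are symmetric.*

To remove the negative powers of $\hbar$, we substitute
$$\hbar\mapsto\varepsilon^2,\qquad x_i\mapsto\varepsilon x_i,\qquad \partial_i\mapsto\varepsilon^{-1}\partial_i . \tag{6}$$
Distinct monomials remain distinct, so no information is lost. The $(g,n)$ term in (3) now carries the factor $\varepsilon^{2g-2+n}$, whose exponent is positive when $F_{g,n}\neq0$. Thus $Z$ belongs to the ring $M:=R[[\varepsilon]]$.

The operator $L_i$ becomes $\varepsilon P_i$, where
$$P_i=\partial_i-\varepsilon H_i,\qquad H_i=\tfrac12A^i_{a,b}x_ax_b+B^i_{a,b}x_a\partial_b+\tfrac12C^i_{a,b}\partial_a\partial_b+D^i ,$$
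and (2) becomes
$$[P_i,P_j]=\varepsilon f^a_{i,j}P_a . \tag{7}$$
Applied to an element of $M$, the sum in (7) is finite at each order in $\varepsilon$. For $\phi\in M$, we write $\phi(0)\in\mathbb C[[\varepsilon]]$ for its value at $x=0$.

### 2.2 Existence and uniqueness

Fix a total order on $I$. A word $w=i_1\cdots i_n$ is *sorted* if $i_1\le\cdots\le i_n$; the empty word is sorted. Put $P_w=P_{i_1}\cdots P_{i_n}$ and $x_w=x_{i_1}\cdots x_{i_n}$. Let $w!$ be the product of the factorials of the multiplicities of the letters of $w$. Define
$$T\phi=\sum_{w\ \mathrm{sorted}}(P_w\phi)(0)\,\frac{x_w}{w!}. \tag{8}$$
This is a $\mathbb C[[\varepsilon]]$-linear map from $M$ to $M$. In type 1 there is nothing to check, and for type 2 see Section 2.4.

Modulo $\varepsilon$ we have $P_i=\partial_i$, and (8) is then Taylor's formula. Hence $T=\mathrm{id}+O(\varepsilon)$, so $T$ is bijective, with inverse $\sum_{k\ge0}(\mathrm{id}-T)^k$.

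**Proposition 2.3.** *The series $Z=T^{-1}(1)$ is the unique element of $M$ such that $Z(0)=1$ and $P_iZ=0$ for all $i\in I$.*

**Proof.** By (8), any such element satisfies $TZ=1$. This proves uniqueness.

Conversely, $TZ=1$ says that $Z(0)=1$ and that
$$(P_wZ)(0)=0 \tag{9}$$
for every non-empty sorted word $w$. For any words $u,v$, relation (7) gives
$$P_{uijv}-P_{ujiv}=\varepsilon f^a_{i,j}\,P_{uav}, \tag{10}$$
and the words on the right are shorter but still non-empty. So, if (9) holds for the non-empty words of length less than $n$, then for $w$ of length $n$ the value $(P_wZ)(0)$ is unchanged by sorting $w$, and hence vanishes. By induction, (9) holds for all non-empty words.

Applying this to the words ending in $i$ gives $T(P_iZ)=0$. As $T$ is injective, $P_iZ=0$. $\square$

### 2.3 The recursion

**Proof of Theorem 2.2.** After the substitution (6), any series as in the theorem lies in $M$ and equals $1$ at $x=0$. Uniqueness therefore follows from Proposition 2.3.

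Now let $Z=T^{-1}(1)$. Since $Z=1+O(\varepsilon)$ and $Z(0)=1$, the series $F=\ln Z$ lies in $\varepsilon M$ and satisfies $F(0)=0$. Dividing $P_iZ=0$ by $Z$ gives
$$\partial_iF=\varepsilon\Big(\tfrac12A^i_{a,b}x_ax_b+D^i+B^i_{a,b}x_a\partial_bF+\tfrac12C^i_{a,b}\big(\partial_a\partial_bF+\partial_aF\,\partial_bF\big)\Big). \tag{11}$$
For $n\ge1$ and $g\in\frac12\mathbb Z$, let $F_{g,n}(i_1,\dots,i_n)$ be the coefficient of $\varepsilon^{2g-2+n}$ in $(\partial_{i_1}\cdots\partial_{i_n}F)(0)$. These tensors are symmetric and vanish for $2g-2+n\le0$. In type 2 they have finite support.

The coefficient of $\varepsilon$ in (11) gives (4), and shows that all other $F_{g,n}$ with $2g-2+n=1$ vanish. For $2g-2+n\ge2$, take $i=i_1$ in (11), apply $\partial_{i_2}\cdots\partial_{i_n}$, set $x=0$ and extract the coefficient of $\varepsilon^{2g-2+n}$. The Leibniz rule gives (5), for the moment with $h',h''\in\frac12\mathbb Z$.

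If $g\notin\mathbb Z_{\ge0}$, every term on the right of (5) contains a factor whose genus is not in $\mathbb Z_{\ge0}$. By induction on $2g-2+n$, we get $F_{g,n}=0$ for all such $g$. Thus $Z$ has the form (3), and (5) holds as stated.

Finally, (4)–(5) determine their solution uniquely. The recursively defined tensors are therefore the symmetric ones just constructed. $\square$

### 2.4 Finiteness in type 2

It remains to see that in type 2, for a polynomial $\phi$, the coefficient of $\varepsilon^k$ in $T\phi$ is a polynomial.

For $w$ of length $n$, the coefficient of $\varepsilon^k$ in $P_w\phi$ is a signed sum of terms in which $k$ operators $H_i$ and $n-k$ derivatives act on $\phi$. Each $H_i$ raises the degree by at most $2$, so these terms vanish when $n>\deg\phi+3k$.

Moreover, for any polynomial $\psi$, the type 2 assumptions imply that $\partial_i\psi$ and $H_i\psi$ are polynomials, and that they vanish for all but finitely many $i$. Reading $w$ from right to left, we find that only finitely many words of each length contribute. This proves the claim.

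**Remark 2.4.** The proof yields the formula $Z=\sum_{k\ge0}(\mathrm{id}-T)^k(1)$, whose $k$-th term is $O(\varepsilon^k)$. For example,
$$(P_{i_1}\cdots P_{i_n}1)(0)=-\varepsilon\,(\partial_{i_1}\cdots\partial_{i_{n-1}}H_{i_n}1)(0)+O(\varepsilon^2)$$
for $n\geq1$, so that
$$Z=1+\varepsilon\Big(D^ax_a+\sum_{i\le j\le k}A^k_{i,j}\,\frac{x_ix_jx_k}{(ijk)!}\Big)+O(\varepsilon^2),$$
in agreement with (4).

## 3 Two further uses of the map $T$

### 3.1 Airy ideals and initial conditions

The earlier conceptual proofs allow operators of higher order, with operator-valued $f^k_{i,j}$, and [BBD] also allows spectator variables. The construction of solutions in Section 2.2 extends to this situation. For brevity we take $I$ finite. Let $K$ be a commutative $\mathbb C$-algebra, for instance the functions of the spectator variables, and put $M=K[[x]][[\varepsilon]]$.

**Proposition 3.1.** *Let $P_i=\partial_i+O(\varepsilon)$ and $f^k_{i,j}$ be $\mathbb C[[\varepsilon]]$-linear operators on $M$ satisfying (7). For each $c\in K[[\varepsilon]]$, the series $Z=T^{-1}(c)$ is the unique element of $M$ such that $Z(0)=c$ and $P_iZ=0$ for all $i$.*

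**Proof.** As before, (8) defines a bijection $T=\mathrm{id}+O(\varepsilon)$, and any solution satisfies $TZ=c$.

Let $Z=T^{-1}(c)$, so that $Z(0)=c$ and (9) holds for non-empty sorted words. Suppose that $P_iZ=O(\varepsilon^k)$ for all $i$, which is true for $k=0$. Then
$$P_{uijv}Z-P_{ujiv}Z=\varepsilon\,P_u\,f^a_{i,j}\,P_{av}Z=O(\varepsilon^{k+1}),$$
because the word $av$ is non-empty. Sorting gives $(P_wZ)(0)=O(\varepsilon^{k+1})$ for every non-empty word $w$. Hence $T(P_iZ)$ is $O(\varepsilon^{k+1})$, and so is $P_iZ$. By induction on $k$, $P_iZ=0$. $\square$

### 3.2 Airy structures with the same Lie algebra

We return to the setting of Section 2. The map $T$ describes the whole module $M$, and not only its invariant vector.

**Proposition 3.2.** *Let $(P_i)_{i\in I}$ and $(\tilde P_i)_{i\in I}$ come from two quantum Airy structures of the same type and with the same structure constants. Then $U=\tilde T^{-1}T$ satisfies $UP_i=\tilde P_iU$ for all $i$, and $UZ=\tilde Z$.*

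**Proof.** Let $\phi\in M$. Since $T\phi=\tilde TU\phi$, we have $(P_w\phi)(0)=(\tilde P_wU\phi)(0)$ for sorted $w$. Both families satisfy (10) with the same coefficients, so this equality extends to all words by induction on the length. For the words ending in $i$, it gives $TP_i\phi=\tilde T\tilde P_iU\phi$, which is the first claim. Finally, $UZ=\tilde T^{-1}(1)=\tilde Z$. $\square$

This may be compared with the local identification of the Lagrangian of a finite-dimensional Airy structure with its Lie group [KS, Rub]. The operator $U$ need not belong to the gauge group of [ABCO, Section 4], so Proposition 3.2 does not address the classification problem studied there.

## References

[ABCO] J. E. Andersen, G. Borot, L. O. Chekhov and N. Orantin, *The ABCD of topological recursion*, arXiv:1703.03307.

[Bla] R. J. Blattner, *Induced and produced representations of Lie algebras*, Trans. Amer. Math. Soc. **144** (1969), 457–474.

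[BBD] G. Borot, V. Bouchard and S. S. Datta, *Partial Airy ideals and coloured blobbed topological recursion*, arXiv:2610.33232.

[Bou] V. Bouchard, *Les Houches lecture notes on topological recursion*, arXiv:2409.06657.

[BCHORS] V. Bouchard, P. Ciosmak, L. Hadasz, K. Osuga, B. Ruba and P. Sułkowski, *Super quantum Airy structures*, arXiv:1907.08913.

[BCJ] V. Bouchard, T. Creutzig and A. Joshi, *Airy ideals, transvections and $\mathcal W(\mathfrak{sp}_{2N})$-algebras*, arXiv:2207.04336.

[KS] M. Kontsevich and Y. Soibelman, *Airy structures and symplectic geometry of topological recursion*, arXiv:1701.09137.

[Rub] B. Ruba, *Analyticity of the free energy for quantum Airy structures*, arXiv:1906.00043.
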